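\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\BB}{{\mathbf B}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title[Log canonical closures without gluing]{Existence of log canonical closures\\ without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hacon and Xu proved that a dlt pair, projective over a variety $U$, has a good minimal model over $U$ as soon as it has one over an open subset which meets the image of every non-klt center. We give a short proof of this theorem. It uses no gluing theory, no finiteness of pluricanonical representations and no canonical bundle formula for non-klt pairs.
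\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$. Our aim is to give a short proof of the following theorem of Hacon and Xu.

\begin{theorem}[{\cite[1.1]{HX13}}]\label{t-main}
Let $(X,\Delta)$ be a dlt pair with rational boundary and $f:X\to U$ a projective morphism to a normal variety. Let $U^0\subset U$ be an open subset such that $X^0=f^{-1}(U^0)$ is non-empty and meets every stratum of $\lfloor\Delta\rfloor$. If $(X^0,\Delta|_{X^0})$ has a good minimal model over $U^0$, then $(X,\Delta)$ has one over $U$.
\end{theorem}

The consequence which gives \cite{HX13} its title is the following.

\begin{corollary}[{\cite[1.2]{HX13}}]\label{c-closure}
Let $U$ be a normal quasi-projective variety. Every log canonical pair which is projective over an open subset $U^0\subset U$ is the restriction of a log canonical pair which is projective over $U$.
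\end{corollary}

\begin{rmk}
Closely related results were obtained independently by Birkar \cite{Birkar12}, and extensions are given in \cite{Hashizume19} and \cite{HH20}. All these proofs depend on semi-ampleness on the non-normal scheme $\lfloor\Delta\rfloor$. That is obtained from the finiteness of {\bf B}-representations together with Koll\'ar's quotient theory or Fujino's gluing of sections (cf.\ \cite[\S3]{HX13}, \cite{FG14}, \cite{HX16}). For quasi-projective $U$, Theorem \ref{t-main} is also a special case of the general existence of good minimal models announced in \cite{OpenAI26} and \cite{HJL26}. That result lies much deeper, and the proof in \cite{HJL26} itself uses \cite{Birkar12}, \cite{FG14} and \cite{HH20}.

The deep results used here are the klt theorems of \cite{BCHM10}, and the cone and vanishing theorems of Ambro and Fujino. They are stated in Section 2, and they also underlie the earlier proofs. A canonical bundle formula enters only through the finite generation of klt canonical rings.
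\end{rmk}

Let us describe the argument and the plan of the paper. Put $D=K_X+\Delta$ and $S=\lfloor\Delta\rfloor$. By induction on the dimension we show that $D$ has, birationally, a Zariski decomposition with semi-ample positive part. Section 2 recalls why this is enough. We may assume that $D$ is semi-ample over $U^0$, where it defines a fibration $X^0\to Y^0$. Two steps are, as far as we know, new.

The first replaces gluing. In Section 3 we show by elementary means that if $D$ is nef, then it descends to a compactification of $Y^0$. Descent after an arbitrary birational modification of the base is classical (cf.\ \cite[2.1]{Kawamata85}, \cite[3.1]{LP20}). The point here is that $Y^0$ is left untouched, so the descended divisor is ample near the generic point of the image of every non-klt center. In Section 4 the usual base point free method then gives semi-ampleness.

The second concerns the construction of a nef model in Section 5. Shokurov's special termination moves the non-nef locus off $S$. As in \cite[\S6]{Birkar12}, we then distinguish two cases. If $S$ dominates $Y^0$, the Zariski decomposition can be written down directly. If not, we run one MMP for one klt perturbation of $\Delta$. An estimate on the coefficients of the different shows that this MMP is $D$-non-positive and makes $D$ nef. No MMP is run on the base of the Iitaka fibration, and no sequence of klt perturbations is needed.

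Section 6 recalls how Corollary \ref{c-closure} follows.

\section{Preliminaries}

Our terminology is that of \cite{KM98}, except that $a(v;X,\Delta)$ is the \emph{log} discrepancy. The letters $v,w$ denote prime divisors over a variety, and also their valuations. Divisors and numerical parameters are rational. Varieties are projective over $U$ unless we say otherwise, and ample, nef, big and semi-ample are meant over $U$. For a pair $(X,\Delta)$ we always write
\[
D=K_X+\Delta,\qquad S=\lfloor\Delta\rfloor,\qquad n=\dim X.
\]
The push-forward of a divisor $L$ to a model $X_i$ or $X'$ is written $L_i$ or $L'$.

A birational contraction $X\dashrightarrow X'$ is \emph{$L$-non-positive} if $L$ and $L'$ are $\Q$-Cartier and $p^*L\ge q^*L'$ on a common resolution. It is a \emph{nef model} of $L$ if moreover $L'$ is nef. A \emph{good minimal model} of $(X,\Delta)$ is a $\Q$-factorial nef model of $D$ on which $D'$ is semi-ample and the log discrepancy of every contracted divisor has strictly increased.

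A divisor on a normal variety is semi-ample if its pull-back by a projective surjective morphism is semi-ample \cite[1.20]{Fujita83}. We use this, and flattening by blowing up \cite{RG71}, without further comment.

\subsection{Adjunction}
Let $(X,\Delta)$ be dlt. Its non-klt centers are its \emph{strata}, that is, the irreducible components of intersections of components of $S$. A stratum $T$ is normal and $D|_T=K_T+\Delta_T$, where $(T,\Delta_T)$ is dlt and has as strata the strata of $X$ strictly contained in $T$. If $r\Delta$ is integral, then every prime divisor $E\subset T$ satisfies
\begin{equation}\label{e-diff}
a(E;T,\Delta_T)=\frac{k}{rm}\qquad\text{for some integers } 0\le k\le r,\ m\ge1 .
\end{equation}
See \cite[3.45, 4.16, 4.19]{Kollar13} and \cite{Fujino07}.

\begin{lemma}\label{l-step}
Let $X\dashrightarrow X^+$ be a flip or divisorial contraction of $\Q$-factorial varieties, with extremal ray $R$ and contraction $X\to Z$. Let $\Lambda\subset Z$ be the image of the exceptional locus. Assume that $(X,\Delta)$ and $(X^+,\Delta^+)$ are dlt; the sign of $D\cdot R$ is arbitrary. Let $T$ be $X$, or a stratum which does not map into $\Lambda$. Then for every $w$ over $T$ the number
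\[
a(w;T^+,\Delta_{T^+})-a(w;T,\Delta_T)
\]
has the sign of $-D\cdot R$ if the center of $w$ maps into $\Lambda$, and is zero otherwise.
\end{lemma}

\begin{proof}
On the normalized graph put $F=p^*D-q^*D^+$. By adjunction, the number is the value of $w$ on the restriction of $F$ to the strict transform of $T$. If $D\cdot R=0$, then $F=0$. If $D\cdot R<0$, then $F$ is exceptional and anti-nef over $Z$, and it is negative on a curve over each point of $\Lambda$. By \cite[3.39]{KM98}, $F$ is effective and its support is the whole preimage of $\Lambda$. If $D\cdot R>0$, the same applies to $-F$.
\end{proof}

\subsection{Three basic theorems}

\begin{theorem}[{\cite[1.1]{Fujino11}}]\label{t-cone}
If $(X,\Delta)$ is log canonical and projective over a variety $Z$, then the cone theorem holds over $Z$, and each $D$-negative extremal ray is spanned by a curve $\Gamma$ with $D\cdot\Gamma\ge-2n$.
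\end{theorem}

\begin{theorem}[{\cite{BCHM10}}]\label{t-bchm}
Let $(X,\Delta)$ be $\Q$-factorial and dlt, with $D$ pseudo-effective. Let $H$ be ample with $D+H$ nef.
\begin{enumerate}
\item One can run the $D$-MMP with scaling of $H$, say $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$. It comes with numbers $1=s_0\ge s_1\ge\cdots$ such that $X_j\dashrightarrow X_i$ is a nef model of $D_j+sH_j$ for $j\le i$ and $s_{i+1}\le s\le s_i$. Either it ends with a nef model of $D$, or the $s_i$ are positive and tend to $0$.
\item If $U$ is affine, $(X,\Delta)$ is klt and $\Delta$ is big, then this MMP terminates.
\item If $U$ is affine and $(X,\Delta)$ is klt, then $\bigoplus_{m\ge0} H^0(X,\lfloor mD\rfloor)$ is a finitely generated $\OO(U)$-algebra.
\end{enumerate}
\end{theorem}

In (1) the base need not be quasi-projective, because the existence of flips and the finiteness of models \cite[Theorem E]{BCHM10} can be checked on finite affine covers. Part (3) is the relative form of \cite[1.1.2]{BCHM10}, which rests on \cite{FM00}. (It also follows from the projective case, by compactifying and applying \cite[1.6]{PS14}.)

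\begin{theorem}[{\cite{Ambro03}, \cite[6.3]{Fujino11}}]\label{t-van}
Let $U$ be affine, $h:W\to Y$ a morphism over $U$ with $W$ smooth, and $B$ a boundary on $W$ with simple normal crossing support. Let $J$ be a Cartier divisor such that $J-(K_W+B)\sim_\Q h^*A$ with $A$ ample. Then
\begin{enumerate}
\item the support of a non-zero local section of $R^1h_*\OO_W(J)$ contains the generic point of the image of $W$ or of a stratum of $\lfloor B\rfloor$, and
\item $H^1(Y,h_*\OO_W(J))=0$.
\end{enumerate}
\end{theorem}

\subsection{Zariski decompositions}
In this subsection $U$ is affine. Let $L$ be a $\Q$-Cartier divisor which is nef or $\Q$-linearly equivalent to an effective divisor. With $A$ ample, put
\[
\sigma_v(L)=\lim_{\epsilon\to0^+}\inf\{v(G)\mid 0\le G\sim_\Q L+\epsilon A\}.
\]
This is finite, homogeneous, subadditive and lower semicontinuous in $L$. It vanishes if $L$ is nef, and it is at most $v(L)$ if $L\ge0$. If $p$ is a birational morphism and $F\ge 0$ is $p$-exceptional, then $\sigma_v(p^*L+F)=\sigma_v(L)+v(F)$. See \cite[III.1, III.4, III.5]{Nakayama04}. Hence an $L$-non-positive contraction satisfies
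\begin{equation}\label{e-sigma}
\sigma_v(L)=\sigma_v(L')+v(p^*L-q^*L').
\end{equation}

\begin{defn}
A \emph{good decomposition} of $L$ is an equality $p^*L=P+N$ on a resolution $p:W\to X$, with $P$ semi-ample, $N\ge0$ and $\sigma_v(L)=v(N)$ for all $v$.
\end{defn}

The inequality $\sigma_v(L)\le v(N)$ is automatic. A nef divisor with a good decomposition is semi-ample. By \eqref{e-sigma}, if $X\dashrightarrow X'$ is $L$-non-positive, then $L$ has a good decomposition if and only if $L'$ has one.

Let $g:W\to Z$ be a morphism of normal varieties with $g_*\OO_W=\OO_Z$. A divisor $F\ge0$ is \emph{very exceptional} if no component of $F$ dominates $Z$, and every prime divisor of $Z$ is the image of a prime divisor not contained in $\Supp F$. We need two elementary facts due to Shokurov.

\begin{lemma}\label{l-ve}
Let $L\sim_\Q g^*A+F$ be effective, where $A$ and $F\ge0$ are $\Q$-Cartier.
\begin{enumerate}
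\item Suppose that $A$ is ample, $A$ and $F$ are Cartier, no component of $F$ dominates $Z$, and $\Fix|k(g^*A+F)|=kF$ for all $k\gg0$. Then $F$ is very exceptional.
\item If $F$ is very exceptional, then $\sigma_v(L)\ge v(F)$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[3.19]{Shokurov03}; see \cite[3.2]{Birkar12}. For (2) we may assume that $W$ is smooth and that $v$ is a divisor on $W$. Put $N=\sum_E\sigma_E(L)E$. The real divisor $F-N\equiv_Z L-N$ is a limit of movable classes, so it is nef on the very general curves over $Z$ of each prime divisor. Its positive part is very exceptional. The negativity lemma \cite[3.22]{Shokurov03}, \cite[3.3]{Birkar12} states that such a divisor is $\le0$.
\end{proof}

\subsection{Minimal models}
The results of this subsection are known (cf.\ \cite[4.1]{Birkar12}, \cite[2.6, 2.9]{HX13}). We include proofs. They use Shokurov's device of adding a large multiple of a nef divisor, as in \cite{BH14}.

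\begin{lemma}\label{l-linear}
Let $U$ be affine and $(X,\Delta)$ a dlt pair such that $D$ has a good decomposition. Let $H\sim_\Q A+G$ be $\Q$-Cartier, where $A$ is ample and $G\ge0$ contains no stratum. Then there is $\lambda_0>0$ with the following property. If $X\dashrightarrow X'$ is a nef model of $D+\lambda H$ for two distinct values $\lambda\in[0,\lambda_0]$, then
\[
a(v;X',\Delta')=a(v;X,\Delta)+\sigma_v(D)\qquad\text{for all }v.
\]
\end{lemma}

\begin{proof}
It suffices to find $\lambda_0$ such that all the functions $\lambda\mapsto\sigma_v(D+\lambda H)$ are affine on $[0,\lambda_0]$. Indeed, by \eqref{e-sigma} such a function agrees with the affine function $v(p^*(D+\lambda H)-q^*(D'+\lambda H'))$ at two points, and hence at $\lambda=0$.

After scaling $H$ down we have $\Delta+H\sim_\Q B$, where $(X,B)$ is klt and $B$ contains an effective ample divisor \cite[2.43]{KM98}. On a sufficiently high log resolution $p:W\to X$, and for $0<\eta\ll1$, put
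\[
B_0=p_*^{-1}\Delta+\Exc(p),\qquad B_1=p_*^{-1}B+(1-\eta)\Exc(p).
\]
Let $B_\lambda=(1-\lambda)B_0+\lambda B_1$ and $L_\lambda=K_W+B_\lambda$. For $0<\lambda\le1$ the pair $(W,B_\lambda)$ is klt with big boundary. Up to $\Q$-linear equivalence, $L_\lambda-p^*(D+\lambda H)$ is effective, exceptional and affine in $\lambda$. So we may work with $L_\lambda$. Let $L_0=P+N$ be a good decomposition, with $rP$ Cartier, and fix $\alpha>2nr$.

By Theorem \ref{t-cone}, an MMP for the sum of a dlt adjoint divisor and $\alpha P$ contracts only $P$-trivial rays, and $rP$ stays nef and Cartier along it. Run the $(L_0+\alpha P)$-MMP with ample scaling. Since
\[
(1+\alpha)v(N)=\sigma_v((1+\alpha)L_0)\le\sigma_v(L_0+\alpha P)+\alpha v(N),
\]
every component $v$ of $N$ has $\sigma_v(L_0+\alpha P)>0$. This remains true after adding a small ample divisor. By Theorem \ref{t-bchm}(1) and \eqref{e-sigma}, we reach a model $W_1$ on which $N$ is contracted, so that $L_0=P$ on $W_1$. The finitely many steps are $L_0$-negative. They are therefore $L_\lambda$-negative for all $\lambda$ in some interval $[0,\lambda_1]$ with $0<\lambda_1\le 1$.

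Put $\lambda_0=\lambda_1/(1+\alpha)$. On $W_1$ we have $(1+\alpha)L_{\lambda_0}=L_{\lambda_1}+\alpha P$. The MMP with scaling for this divisor is $P$-trivial, and it terminates by Theorem \ref{t-bchm}(2). Its output is a nef model of $L_\lambda$ for every $\lambda\in[0,\lambda_0]$. We conclude by \eqref{e-sigma}.
\end{proof}

\begin{corollary}\label{c-term}
Consider an MMP as in Theorem \ref{t-bchm}(1). Suppose that $D$ has a good decomposition $P+N$ over an affine open subset $U'\subset U$. Then, for some $i$, the divisors $D_i$ and $P$ have the same pull-back over $U'$. In particular $D_i$ is semi-ample over $U'$, and all later steps are isomorphisms over $U'$.
\end{corollary}

\begin{proof}
If the MMP terminates, apply \eqref{e-sigma} to its last model. Otherwise choose $i$ with $s_{i+1}<s_i\le\lambda_0$ and apply Lemma \ref{l-linear} over $U'$.
\end{proof}

For example, let $p:W\to X$ be a log resolution of a log canonical pair. Then the MMP over $X$ for $(W,p_*^{-1}\Delta+\Exc(p))$ ends with a $\Q$-factorial dlt pair which is crepant over $X$. We call it the \emph{dlt model obtained from $W$}.

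\begin{defn}\label{d-adm}
Let $U$ be affine, $t\in\OO(U)$ and $U^0=\{t\ne0\}$. A dlt pair $(X,\Delta)$ is \emph{admissible} if $X^0=\{t\neq0\}\subset X$ is non-empty, $X^0$ meets every stratum, and $D|_{X^0}$ is semi-ample. We then write $X^0\to Y^0$ for the fibration defined by $D|_{X^0}$.
\end{defn}

A section of a line bundle over $U^0$ extends after multiplication by a power of $t$. This has two consequences. First, the stable base locus $\BB(D)$ of an admissible pair lies in $\{t=0\}$. Second, a $\Q$-Cartier divisor which is ample over $U^0$ is $\Q$-linearly equivalent to $A+G$, where $A$ is ample and $G\ge0$ avoids any given finite set of points over $U^0$.

\section{Descent of nef divisors}

The following statement takes the place of gluing. It involves no canonical divisors. Functions of the form $v(\fa)-v(\fb)$, and the truncation $\fa+(t^N)$, are familiar from the theory of model functions in non-archimedean geometry (cf.\ \cite{BFJ16}).

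\begin{proposition}\label{p-descent}
Let $h:X\to Y$ be a projective morphism of normal quasi-projective varieties with $h_*\OO_X=\OO_Y$, and let $0\ne t\in\OO(Y)$. Let $E$ be an $h$-nef $\Q$-Cartier divisor supported in $\{t=0\}$. Then there are an integer $m>0$ and ideals $\fa,\fb\subset\OO_Y$, each containing a power of $t$, such that
\[
m\,v(E)=v(\fa)-v(\fb)\qquad\text{for all $v$ over $X$.}
\]
\end{proposition}

\begin{proof}
Scaling and adding a multiple of ${\rm div}(t)$, we may assume that $E$ is effective and Cartier. An \emph{arc} is a morphism $\gamma$ from the germ $(\Gamma,0)$ of a smooth curve such that $\gamma^*t\ne0$. We write $o_\fa(\gamma)\in\mathbb N\cup\{\infty\}$ for the order of an ideal $\fa$ along $\gamma$, and similarly $o_t$ and $o_E$. Let $\mathcal M$ be the $\Q$-vector space of functions $\frac1m(o_\fa-o_\fb)$ on the arcs of $Y$, where $\fa$ and $\fb$ contain a power of $t$.

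\medskip\noindent{\bf Step 1.} \emph{If two arcs of $X$ satisfy $h\gamma_1=h\gamma_2$, then $o_E(\gamma_1)=o_E(\gamma_2)$.}

The geometric generic fiber of $X\times_Y\Gamma\to\Gamma$ is connected and projective, so any two of its points are joined by a chain of curves. We may make a finite base change and treat one curve at a time. Then $\gamma_1,\gamma_2$ come from two sections of a smooth surface $F$, projective over $\Gamma$ with connected fibers, which maps to $X$ over $Y$. The pull-back of $E$ to $F$ is nef over $\Gamma$ and supported on the special fiber. By Zariski's lemma it is a multiple of that fiber. So it has the same order along both sections.

Every arc $\gamma$ of $Y$ lifts to an arc $\tilde\gamma$ of $X$ after a base change of some ramification index $e$. By what we have shown, $\phi(\gamma)=o_E(\tilde\gamma)/e$ is well defined. It suffices to prove that $\phi\in\mathcal M$, since $v$ can be computed on a resolution by an arc transversal to it at a general point.

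We prove by Noetherian induction that, for every reduced closed subset $Z\subset Y$, some element of $\mathcal M$ agrees with $\phi$ on the arcs of $Z$. If $t$ vanishes on $Z$, there are no such arcs. Otherwise let $Z'$ be a component of $Z$ on which $t\ne0$.

\medskip\noindent{\bf Step 2.} \emph{A formula for general arcs of $Z'$.}

Choose a subvariety $V\subset X$ which maps generically finitely onto $Z'$, with degree $d$. Let $\tilde Z\to Z'$ be the blow-up of an ideal $\mathfrak j$ such that the strict transform $\tilde V\to\tilde Z$ is finite and flat. The norm of $E|_{\tilde V}$ is an effective Cartier divisor $\tilde E$ on $\tilde Z$. For $k\gg0$ the ideal $\mathfrak j^k\OO_{\tilde Z}(-\tilde E)$ is generated by an ideal of $Z'$. Lift that ideal and $\mathfrak j^k$ to ideals $\fa$ and $\fb$ of $Y$.

Let $Z_1\subsetneq Z$ be a closed subset containing the other components of $Z$, the zeros of $t\fa\fb$ on $Z$, and the locus over which $V\to Z'$ is not finite \'etale. After a base change, an arc of $Z$ not contained in $Z_1$ has $d$ lifts to $\tilde V$. The order of the norm is the sum of the orders of $E$ along these lifts. Hence $d\phi=o_\fa-o_\fb$ on such arcs.

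By induction some $\psi\in\mathcal M$ agrees with $\phi$ on the arcs of $Z_1$. Put $\phi_1=\phi-\psi$, and let $I$ be the ideal of $Z_1$. We absorb $\psi$ into the formula and multiply both ideals by $I$. This gives an integer $m$ and new ideals $\fa,\fb$, both with zero set $Z_1$ on $Z$, such that
\[
\phi_1=0\ \text{ on the arcs of }Z_1,\qquad m\phi_1=o_\fa-o_\fb\ \text{ on the other arcs of }Z.
\]

\noindent{\bf Step 3.} \emph{There is $N$ such that $\phi_1(\gamma)\ne0$ implies $o_I(\gamma)\le N o_t(\gamma)$.}

On the arcs of $X$, a multiple of $\phi_1\circ h$ is the difference of the orders of two ideals containing a power of $t$. Blow up these two ideals and their sum. We obtain $X'\to X$, an isomorphism over $\{t\ne0\}$, on which this function is $o_{E^+}-o_{E^-}$ for \emph{disjoint} effective Cartier divisors $E^+$ and $E^-$.

Let $Q\subset X'$ be the closure of $h^{-1}(Z_1)\cap\{t\ne0\}$. Every point of $Q$ is the origin of an arc of $Q$, and $\phi_1\circ h$ vanishes on that arc. So $Q$ is disjoint from $E^+\cup E^-$. On $X'\setminus Q$ the function $t$ vanishes on the zero set of $I$, so $t^N\in I\OO_{X'\setminus Q}$ for some $N$. If $\phi_1(\gamma)\ne0$, then a lift of $\gamma$ has its origin in $E^+\cup E^-$. The claim follows.

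\medskip\noindent{\bf Step 4.} \emph{Truncation.}

On $Z$, both $\fa$ and $\fb$ contain a power of $I$. After increasing $N$, an arc of $Z$ with $\phi_1\ne0$ therefore satisfies $o_\fa,o_\fb\le No_t$. An arc of $Z$ with $\phi_1=0$ satisfies $o_\fa=o_\fb$, both sides being infinite if it lies in $Z_1$. In either case
\[
m\phi_1=\min(o_\fa,No_t)-\min(o_\fb,No_t)=o_{\fa+(t^N)}-o_{\fb+(t^N)}.
\]
The right hand side belongs to $\mathcal M$, which completes the induction.
\end{proof}

\section{Base point free theorem}

Given Proposition \ref{p-descent}, the next result follows by the method of Kawamata and Shokurov, in the form developed in \cite{Ambro03}, \cite{Fujino11} and \cite{Fujino12}. For the use of the normalization at the end, compare \cite{FL18}.

\begin{theorem}\label{t-bpf}
Let $(X,\Delta)$ be admissible. Assume that $\BB(D)\subset S$ and that $D|_T$ is semi-ample for every component $T$ of $S$. Then $D$ is semi-ample.
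\end{theorem}

\begin{proof}
The assumptions imply that $D$ is nef. Choose a normal compactification $Y_1$ of $Y^0$ over $U$, with an ample divisor $A_1$ which pulls back to $D$ over $U^0$. On the normalized graph of $X\dashrightarrow Y_1$, the difference of the pull-backs of $D$ and $A_1$ is $\Q$-linearly equivalent to a divisor $E$ supported in $\{t=0\}$. It is nef over $Y_1$. Apply Proposition \ref{p-descent}, and let $Y$ be the normalized blow-up of $\fa\fb$. Then $Y\to Y_1$ is an isomorphism over $U^0$. On a high resolution $p:W\to X$ we get a fibration $h:W\to Y$ with
\[
K_W+\Delta_W:=p^*D\sim_\Q h^*L,
\]
where $L$ is nef, and ample over $U^0$. Write $L\sim_\Q A+G$, where $A$ is ample and $G\ge0$ contains the image of no stratum of $X^0$.

We have $h^{-1}\BB(L)=p^{-1}\BB(D)\subset\{t=0\}$. Suppose that this set is not empty. For $m$ sufficiently divisible we may assume that $h^*|mL|=|M|+F$, where $|M|$ is free and $\Supp F=h^{-1}\BB(L)$. We may also assume that the supports of $\Delta_W$, $h^*G$ and $F$ together form a simple normal crossing divisor. By admissibility, no component of $\Delta_W^{=1}$ lies in $h^*G+F$. So there are $\epsilon,c>0$ such that
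\[
\Theta=\Delta_W+\epsilon h^*G+cF
\]
has coefficients $\le1$, with equality along some component of $F$.

Among the images of strata of $\Theta^{=1}$ which are contained in $\BB(L)$, choose a minimal one, $Z$. Passing to a higher log resolution, with the crepant pull-back of $\Theta$, does not change the set of these images. So we may assume that $h^{-1}(Z)$ is a divisor which has simple normal crossings together with $\Theta$. Let $V$ be the sum of the components of $\Theta^{=1}$ contained in $h^{-1}(Z)$. A stratum of $\Theta^{=1}$ maps into $Z$ only if one of the components which cut it out lies in $V$. Thus $V\ne0$, and no stratum of $\Theta^{=1}-V$ maps into $Z$. By minimality, every stratum of $V$ maps onto $Z$.

The divisor $R=\lceil-\Theta^{<1}\rceil$ is effective and $p$-exceptional. Let $k$ be large and divisible, and put $J=kh^*L+R$. Let $M'\sim_\Q cM$ be general with small coefficients. Then
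\[
(J-V)-\bigl(K_W+\{\Theta\}+\Theta^{=1}-V+M'\bigr)\sim_\Q h^*\bigl((k-1-cm-\epsilon)L+\epsilon A\bigr),
\]
so Theorem \ref{t-van} applies to $J-V$. By part (1), the connecting map
\[
h_*\OO_V(J)\to R^1h_*\OO_W(J-V)
\]
is zero, as its source is supported on $Z$. By part (2), the restriction $H^0(W,J)\to H^0(V,J|_V)$ is then surjective. Since $R$ is $p$-exceptional, all sections of $J$ come from $H^0(Y,kL)$, and so they vanish on $V$. Hence $H^0(V,J|_V)=0$.

On the other hand, each component $V_j$ of $V$ is mapped by $p$ into $\BB(D)$, hence into a component of $S$. So $h^*L|_{V_j}$ is semi-ample. As $V_j$ maps onto the normalization $Z^\nu$ of $Z$, the pull-back of $L$ to $Z^\nu$ is semi-ample. We may therefore assume that $kL$ has a non-zero section on $Z^\nu$. Its pull-backs to the $V_j$ agree on the pairwise intersections, since every component of these intersections dominates $Z$. They define a non-zero section of $kh^*L|_V$. As $R$ and $V$ have no common component, $H^0(V,J|_V)\ne0$. This is a contradiction.
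\end{proof}

\section{Termination of flips}

We now prove the following statement and deduce Theorem \ref{t-main} from it.

\begin{theorem}\label{t-adm}
If $(X,\Delta)$ is admissible, then $D$ has a good decomposition.
\end{theorem}

We use induction on $n$, the case $n=0$ being trivial. Passing to a dlt model, we may assume that $X$ is $\Q$-factorial. The first step is special termination (cf.\ \cite{Fujino07}). Conditions similar to those below are used in \cite{HH20}.

\begin{lemma}\label{l-special}
After finitely many steps of a $D$-MMP, the pair is still admissible and
\begin{enumerate}
\item $D|_T$ is semi-ample for every component $T$ of $S$, and
\item $\sigma_v(D)=0$ whenever the center of $v$ meets $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run the MMP with scaling of an ample divisor $H$ whose support contains no stratum. It does not change $X^0$, and no stratum of $X_{i+1}$ maps into the set $\Lambda_i$ of Lemma \ref{l-step}. So every $(X_i,\Delta_i)$ is admissible, and its strata are the transforms $T_i$ of the strata $T$ of $X$. The pairs $(T_i,\Delta_{T_i})$ are admissible as well, so $D_i|_{T_i}$ has a good decomposition by induction. In (1) it therefore suffices to prove nefness. If the MMP terminates, we are done. Assume that it does not.

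We claim that for every stratum $T$, the image of $T_i$ is disjoint from $\Lambda_i$ for $i\gg0$. We use induction on $\dim T$. Discarding finitely many steps, we may assume that the image of $\lfloor\Delta_{T_i}\rfloor$ is disjoint from $\Lambda_i$ for all $i$. Put $a_i(w)=a(w;T_i,\Delta_{T_i})$. By Lemma \ref{l-step} this is non-decreasing in $i$.

Suppose that a prime divisor $E\subset T_{i+1}$ maps into $\Lambda_i$. Then
\[
a_0(E)\le a_i(E)<a_{i+1}(E)\le1,
\]
and the center of $E$ on $T_0$ is not contained in $\lfloor\Delta_{T_0}\rfloor$. There are only finitely many such $E$, by \cite[2.36]{KM98}. Each occurs for only finitely many $i$, since the numbers \eqref{e-diff} contain no infinite strictly increasing sequence. Discarding more steps, we may assume that there is no such $E$.

Then $T_0\dashrightarrow T_i$ is a birational contraction which pushes $\Delta_{T_0}$ and $H_0|_{T_0}$ forward to $\Delta_{T_i}$ and $H_i|_{T_i}$. By restriction, it is a nef model of $(D_0+sH_0)|_{T_0}$ for $s_{i+1}\le s\le s_i$. Since $H_0$ is ample over $U^0$, Lemma \ref{l-linear} applies on $T_0$. It shows that the function $a_i$ is the same for infinitely many $i$, and so for all $i\gg0$. The claim now follows from Lemma \ref{l-step}.

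We may thus assume that all steps are isomorphisms near $S$. Then $(D+s_iH)|_S$ is nef. By \eqref{e-sigma}, $\sigma_v(D+s_iH)=0$ whenever the center of $v$ meets $S$. Letting $i\to\infty$ gives (1) and (2).
\end{proof}

From now on we assume (1) and (2).

\begin{lemma}\label{l-hor}
If a component $T$ of $S$ dominates $Y^0$, then $D$ has a good decomposition.
\end{lemma}

\begin{proof}
By flattening, there are a birational morphism $p:W\to X$ with $W$ normal, and an equidimensional fibration $h:W\to Y$ with $Y$ smooth, which is birational to $X^0\to Y^0$. The divisor $p^*D$ is $\Q$-linearly equivalent to a divisor with no component dominating $Y$. For each prime divisor of $Y$, subtract the largest multiple of its pull-back which leaves the coefficients over it non-negative. This gives
\[
p^*D\sim_\Q h^*L+N
\]
with $N\ge0$ very exceptional. By Lemma \ref{l-ve}, $\sigma_v(D)\ge v(N)$ for all $v$. By (2), $N$ is disjoint from the strict transform $T_W$ of $T$. By (1), $h^*L|_{T_W}$ is then semi-ample. As $T_W\to Y$ is surjective, $L$ is semi-ample.
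\end{proof}

\begin{proposition}\label{p-vert}
If no component of $S$ dominates $Y^0$, then $D$ has a good decomposition.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} \emph{A klt perturbation.}

There is an effective $G\sim_\Q D$ such that $S\subset\Supp G$ and $G|_{X^0}$ is pulled back from $Y^0$. Replace $X$ by the dlt model obtained from a log resolution of $(X,\Delta+G)$, and $G$ by its pull-back. The new $S$ maps into the old one, so admissibility, (1), (2) and the properties of $G$ are preserved. Now $\Supp(\Delta+G)$ has simple normal crossings at the generic point of every stratum. So the components of $G$ outside $S$ contain no stratum. For a small $\delta>0$ we can write
\[
\delta G=\Sigma+C,\qquad 0\le\Sigma\le S,\qquad \Supp\Sigma=S,
\]
where $C\ge0$ contains no stratum and $(X,\Delta+C)$ is dlt.

Choose $r$ such that $r\Delta$ is integral and $r(K_T+\Delta_T)$ is Cartier and base point free for every component $T$ of $S$. Fix
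\[
0<\lambda<\frac1{2nr+1}
\]
and put $L=D+\lambda C$. Then
\begin{equation}\label{e-L}
L\sim_\Q(1+\lambda\delta)D-\lambda\Sigma .
\end{equation}
Thus $L$ is proportional to the adjoint divisor of the klt pair $(X,\Delta-\frac{\lambda}{1+\lambda\delta}\Sigma)$.

By Theorem \ref{t-bchm}(3), for $m$ sufficiently divisible there is a resolution $p:W\to X$ with $p^*|mL|=|M|+F$, where $|M|$ is free and $\Fix|k(M+F)|=kF$ for all $k\geq 1$. Let $W\to Y'$ be the fibration defined by $M$. Since $C\ge0$, the map $W\dashrightarrow Y^0$ factors through $Y'$. Since $\Supp F\subset p^{-1}(\Supp G)$, no component of $F$ dominates $Y'$. By Lemma \ref{l-ve}, $L$ has a good decomposition. By Corollary \ref{c-term} there is a finite MMP
\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_l
\]
for the dlt pair $(X,\Delta+\lambda C)$ such that $L_l$ is semi-ample. All the pairs $(X_i,\Delta_i)$ are dlt.

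\medskip\noindent{\bf Step 2.} \emph{The components of $S$ along this MMP.}

Let $T$ be a component of $S$ which is not contracted on $X_i$. For $w$ over $T$ put $a(w)=a(w;T,\Delta_T)\in\frac1r\Z$. As $(T,\Delta_T+C|_T)$ is log canonical, we have $w(C|_T)\le a(w)$. Lemma \ref{l-step}, applied to $\Delta+\lambda C$, gives
\begin{equation}\label{e-lower}
a(w;T_i,\Delta_{T_i})-\lambda w(C_i|_{T_i})\ge(1-\lambda)a(w).
\end{equation}

Suppose in addition that $X\dashrightarrow X_i$ is $D$-non-positive. By \eqref{e-sigma} and (2), the divisor $p^*D-q^*D_i$ on a common resolution is disjoint from $p^{-1}(S)$. So $K_T+\Delta_T$ and $K_{T_i}+\Delta_{T_i}$ have the same pull-back. Together with \eqref{e-lower}, this yields:
\begin{enumerate}
\item[(a)] $a(w;T_i,\Delta_{T_i})=a(w)$ for all $w$;
\item[(b)] $r(K_{T_i}+\Delta_{T_i})$ is Cartier and base point free;
\item[(c)] $(T_i,\Delta_{T_i}+C_i|_{T_i})$ is log canonical.
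\end{enumerate}
For (b), note that each member of the free system on the common resolution is the pull-back of a member of $|r(K_{T_i}+\Delta_{T_i})|$. So the latter system has a member missing any given point.

\medskip\noindent{\bf Step 3.} \emph{Every step of the MMP is $D$-non-positive.}

Otherwise let $X_i\dashrightarrow X_{i+1}$ be the first step whose ray $R$ has $D_i\cdot R>0$, and let $X_i\to Z$ be its contraction. Then (a), (b) and (c) hold on $X_i$. Since $L_i\cdot R<0$, we have $C_i\cdot R<0$ and so $(D_i+C_i)\cdot R<0$. By \eqref{e-L}, $\Sigma_i\cdot R>0$. Choose a component $T_i$ of $S_i$ with $T_i\cdot R>0$. It is not contracted, and it meets the exceptional locus.

Suppose first that $T_i\to Z$ contracts a curve. By (c) and Theorem \ref{t-cone}, it contracts a curve $\Gamma$ with $(D_i+C_i)\cdot\Gamma\ge-2n$. By (b), $D_i\cdot\Gamma\ge1/r$. Thus
\[
L_i\cdot\Gamma=(1-\lambda)D_i\cdot\Gamma+\lambda(D_i+C_i)\cdot\Gamma\ge\frac{1-\lambda}{r}-2n\lambda>0,
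\]
a contradiction.

Hence $T_i\to Z$ is finite, and $T_i$ is the normalization of its image. So there is a birational morphism $\pi:T_{i+1}\to T_i$. By Lemma \ref{l-step}, the divisor
\[
K_{T_{i+1}}+\Delta_{T_{i+1}}-\pi^*(K_{T_i}+\Delta_{T_i})
\]
is effective and non-zero. Let $E$ be one of its components, and put $a=a(E)$ and $a^+=a(E;T_{i+1},\Delta_{T_{i+1}})$. By (a), and by \eqref{e-lower} for $i+1$,
\[
0\le(1-\lambda)a\le a^+<a.
\]
By \eqref{e-diff}, $a^+=k/(rm)$ for some integers $m\ge1$ and $k\le r$. As $a\in\frac1r\Z$, we get
\[
a-a^+\ge\frac1{rm}\ge\frac{a^+}{r}.
\]
Since $\lambda<1/(r+1)$, it follows that $a\ge(1+\frac1r)(1-\lambda)a>a$. This is again a contradiction.

\medskip\noindent{\bf Step 4.} \emph{Conclusion.}

We check the hypotheses of Theorem \ref{t-bpf} for $(X_l,\Delta_l)$. A divisor of log discrepancy $0$ for this pair has log discrepancy $0$ for $(X_l,\Delta_l+\lambda C_l)$. It then has log discrepancy $0$ for $(X,\Delta+\lambda C)$, and hence for $(X,\Delta)$. So all strata of $X_l$ meet $\{t\ne0\}$. By Step 3, \eqref{e-sigma} and the inclusion $\BB(D)\subset\{t=0\}$, the pull-backs of $D$ and $D_l$ agree over $U^0$. Thus $(X_l,\Delta_l)$ is admissible.

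By (b), $D_l$ is semi-ample on each component of $S_l$. By \eqref{e-L} and the semi-ampleness of $L_l$, we have $\BB(D_l)\subset S_l$. So $D_l$ is semi-ample by Theorem \ref{t-bpf}. Since $X\dashrightarrow X_l$ is $D$-non-positive, $D$ has a good decomposition.
\end{proof}

This completes the proof of Theorem \ref{t-adm}.

\begin{proof}[Proof of Theorem \ref{t-main}]
We only consider open subsets of $U$ which meet $f(X)$. By assumption, $D$ has a good decomposition over every affine open subset of $U^0$. In particular it is pseudo-effective. Take a log resolution whose exceptional divisors all have positive log discrepancy \cite[2.44]{KM98}. The dlt model obtained from it is small over $X$, so we may assume that $X$ is $\Q$-factorial.

Run the $D$-MMP over $U$ with ample scaling. Apply Corollary \ref{c-term} to a finite affine cover of $U^0$. We reach a model $X_i$ on which $D_i$ is semi-ample over $U^0$. Log discrepancies do not decrease, so every stratum of $X_i$ meets the preimage of $U^0$.

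Let $U'\subset U$ be affine and open. By prime avoidance, there is $t\in\OO(U')$ which vanishes on $U'\setminus U^0$, but does not vanish identically on $X_i\times_UU'$ or on any of its strata. With this $t$, the pair $(X_i,\Delta_i)$ is admissible over $U'$. By Theorem \ref{t-adm}, $D_i$ has a good decomposition over $U'$, and hence so does $D$. Finally apply Corollary \ref{c-term} to a finite affine cover of $U$. It shows that the MMP terminates with a good minimal model.
\end{proof}

\section{Proof of the corollary}

We recall the deduction from \cite[\S6]{HX13}.

\begin{proof}[Proof of Corollary \ref{c-closure}]
Let $(X^0,\Delta^0)$ be the given pair, and let $X^c$ be a normal compactification of $X^0$ which is projective over $U$. Take a resolution $p:W\to X^c$ on which the preimage of $X^c\setminus X^0$, the strict transform of $\Delta^0$ and the exceptional locus together form a simple normal crossing divisor, the first being itself a divisor. Put $W^0=p^{-1}(X^0)$, and let $\Delta_W$ be the closure of $p_*^{-1}\Delta^0+\Exc(p)|_{W^0}$.

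Every stratum of $\lfloor\Delta_W\rfloor$ meets $W^0$. The dlt model obtained from $W^0$ is a good minimal model over $X^0$. By Theorem \ref{t-main}, $(W,\Delta_W)$ has a good minimal model over $X^c$. Its log canonical model over $X^c$ is projective over $U$ and restricts to $(X^0,\Delta^0)$ over $U^0$.
\end{proof}

\end{document}
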